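\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Derivation of the Voltage-Conductance kinetic equation]{Derivation of the Voltage-Conductance kinetic equation from a network of spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

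\begin{document}

\begin{abstract}
We derive the nonlinear Voltage-Conductance kinetic equation, including its activity dependent diffusion, from a network of $n$ integrate-and-fire neurons with a hard threshold. For any connectivity and on any bounded time interval, the error on spike counts and voltages is $O((\delta+n^{-1/2})\log^{3/2}n)$, where $\delta$ is the size of a synaptic kick. The constant stays bounded as the noise vanishes, so that the purely excitatory networks for which the equation was proposed are covered. In a weak connectivity regime, we obtain the same rate uniformly in time. Both results rest on the fact that the voltage dynamics is an order preserving map of the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Voltage-Conductance kinetic (VCk) equation was proposed by Cai, Tao, Shelley and McLaughlin \cite{CTSM,CTRM} as a substitute for the simulation of large networks of integrate-and-fire neurons in the visual cortex. They reach it by two formal steps. The spikes received by a neuron are treated as a Poisson process whose rate is the mean activity of the network, and the resulting jump operator is expanded to second order. The equation has since been studied in \cite{PS,DPSZ,DKXZ,FM,FMS}, see also the survey \cite{CR}. To our knowledge, the passage from the coupled network to the nonlinear equation has never been justified. This is the purpose of the present paper.

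Consider $n$ neurons, with voltages $v^i\in[0,v_F)$ and conductances $y^i\ge0$. Between two events,
\begin{equation}\label{eq:network}
\dot v^i=J(v^i,y^i):=y^i(v_E-v^i)-y_Lv^i,\qquad \dot y^i=-y^i,
\end{equation}
where $0<v_F<v_E$ and $y_L>0$. When $v^i$ reaches $v_F$, the neuron spikes and $v^i$ is reset to $0$. Conductances are driven by kicks: a kick of size $\xi$ replaces $y^i$ by $(y^i+\xi)_+$. There are two kinds of kicks.
\begin{itemize}
\item Each neuron receives external kicks from its own Poisson point process, of intensity $dt\,\nu(d\xi)$, where $\nu$ is a finite measure.
\item Each spike delivers to each of the $n$ neurons a new independent kick, of law $\pi$. Simultaneous spikes are processed in the order of the indices.
\end{itemize}
We assume that $\nu$ and $\pi$ are supported in $[-\delta,\delta]$, and we define $y_*,a_*>0$ and $c,b\ge0$ by
\begin{equation}\label{eq:moments}
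\int\xi\,d\nu=y_*,\qquad\int\xi^2d\nu=2a_*,\qquad\int\xi\,d\pi=\frac cn,\qquad\operatorname{Var}(\pi)=\frac{2b}n .
\end{equation}
We denote by $S^i(t)$ the number of spikes of neuron $i$ in $(0,t]$, and we set
$$
\Lambda_n(t):=\frac1n\sum_{i=1}^nS^i(t),\qquad\sigma:=\sqrt{2a_*},\qquad\beta:=b/a_* .
$$
Two examples should be kept in mind.

\smallskip\noindent
{\bf (E1)} {\sl Diffusive networks.} Fix $y_*,a_*,c,b$. Let $\pi$ be uniform on the two points $c/n\pm\sqrt{2b/n}$, and let $\nu$ give the masses $a_*n\pm y_*\sqrt n/2$ to the points $\pm n^{-1/2}$. Then $\delta=O(n^{-1/2})$.

\smallskip\noindent
{\bf (E2)} {\sl Purely excitatory networks, as in \cite{CTSM,CTRM}.} External kicks have a fixed size $f>0$. A spike is transmitted to a given neuron with probability $p$, and the kick is then $c/Q$, where $Q:=pn$. Here $2a_*=fy_*$ and $2b=c^2(1-p)/Q$. When $f\simeq1/Q$, we have $\delta\simeq1/Q$ and $\sigma\simeq Q^{-1/2}$.

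\subsection{The VCk equation}
The equation for the density $F_t(v,y)$ and the firing rate $N(t)$ reads
\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y(KF)-a\,\partial^2_{yy}F=0,\qquad K:=y_*+cN-y,\quad a:=a_*+bN,
\end{equation}
on $(0,v_F)\times(0,\infty)$. With $y_F:=y_Lv_F/(v_E-v_F)$, it is complemented with
\begin{equation}\label{eq:bc}
\begin{gathered}
F(0,y)=F(v_F,y)=0\ \text{ if }y<y_F,\qquad(JF)(0,y)=(JF)(v_F,y)\ \text{ if }y>y_F,\\
KF-a\,\partial_yF=0\ \text{ at }y=0,\qquad N(t)=\int_{y_F}^\infty(JF_t)(v_F,y)\,dy .
\end{gathered}
\end{equation}
The equation of \cite{FM,FMS} corresponds to $b=c^2$.

We call \emph{solution} a pair $(F,N)$, where $0\le N\in L^1_{\rm loc}([0,\infty))$ and $(F_t)$ is a family of probability measures on $[0,v_F)\times[0,\infty)$ with locally bounded first moment, such that for all $t\ge0$
\begin{equation}\label{eq:weak}
\langle F_t,\psi\rangle=\langle F_0,\psi\rangle+\int_0^t\big(\langle F_s,J\partial_v\psi+K\partial_y\psi+a\,\partial_{yy}^2\psi\rangle-[\psi]\,N(s)\big)\,ds .
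\end{equation}
Here $\psi$ is any function in $C^2_b([0,v_F]\times[0,\infty))$ such that $\partial_y\psi(v,0)=0$ and $[\psi]:=\psi(v_F,y)-\psi(0,y)$ does not depend on $y$. This is the Green formula for \eqref{eq:VCk}--\eqref{eq:bc}, and the solutions built in \cite{FM,FMS} satisfy it. We set $\Lambda(t):=\int_0^tN$.

To a solution we associate the \emph{limit neuron} $(\bar v,\bar y)$. Its conductance is the diffusion with drift $K$ and diffusion coefficient $a$, reflected at $0$. Its voltage follows $\dot{\bar v}=J(\bar v,\bar y)$ with the reset rule, its initial law is $F_0$, and its spike count is denoted by $\bar S$. We will see that its law at time $t$ is $F_t$ and that $\E\bar S(t)=\Lambda(t)$.

\subsection{Main results}
Throughout the paper, $v_F,v_E,y_L$ are fixed, and
\begin{equation}\label{eq:eps}
\ell:=\log n,\qquad\eps_n:=(\delta+n^{-1/2})\,\ell^{3/2}.
\end{equation}
We always assume that a single kick is small compared to the accumulated noise, namely
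\begin{equation}\label{eq:small}
\delta\,\ell^2\le\sigma .
\end{equation}
Our first result holds without any smallness condition on the connectivity.

\begin{theo}\label{theo:finite}
Let $T,M,\alpha>0$. Assume that $y_*,a_*,c,\beta\le M$ and that $F_0\le Me^{-\alpha y}$ is a probability density. The VCk equation has a unique global solution starting from $F_0$. If the initial states of the network are independent with law $F_0$, one can couple the network with $n$ independent limit neurons in such a way that, for each $t\in[0,T]$, with probability at least $1-C/n$,
\begin{gather}
\sup_{[0,T]}|\Lambda_n-\Lambda|+\frac1n\sum_{i=1}^n\Big(|S^i(t)-\bar S^i(t)|+|v^i(t)-\bar v^i(t)|\Big)\le C\eps_n,\label{eq:main1}\\
\frac1n\sum_{i=1}^n|y^i(t)-\bar y^i(t)|\le C\big(\eps_n+(\sigma\eps_n\ell)^{1/2}\big).\label{eq:main2}
\end{gather}
The constant $C$ depends only on $T,M,\alpha$. In particular, it does not depend on a lower bound on $a_*$.
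\end{theo}

In example (E1), the empirical measure of the network converges to $F_t$, chaos propagates, and the error in \eqref{eq:main1} is $n^{-1/2}\log^{3/2}n$. The power of $n$ is optimal, since $\Lambda_n(t)$ is an average of independent variables when $c=b=0$.

In example (E2), the diffusion coefficient is itself small, and it is justified only if the error is smaller than the fluctuations it describes, which are of order $\sigma$. This is why the uniformity in $a_*$ matters. The right hand sides of \eqref{eq:main1} and \eqref{eq:main2} are both $o(\sigma)$ as soon as $\log^5n\ll Q\ll n/\log^5n$. In that range the terms $a_*$ and $bN$ are of the same order, and Theorem~\ref{theo:finite} validates both of them.

The closest earlier work is \cite{DKXZ}. There, for a single neuron with constant coefficients, the process $(\bar v,\bar y)$ is constructed, its law is shown to solve the linear equation, and exponential ergodicity is proved. For the nonlinear equation, existence was obtained in \cite{FM} for weak interactions and in \cite{FMS} for any connectivity. We include a short construction of the solution, because we need a bounded firing rate. Mean-field limits are known for smooth conductance-based models \cite{BFT}, and for neurons which fire at a random rate \cite{DGLP,FL}, also in a diffusive scaling \cite{ELL}. With a hard threshold, they are known when the noise acts on the voltage itself \cite{DIRT,IT}, so that a neuron close to the threshold crosses it soon.

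Here the noise does not act on the voltage. A trajectory may graze the threshold at $y=y_F$ and turn back, and an arbitrarily small perturbation then creates a spike. Moreover, the flux through this threshold enters the diffusion coefficient, and in the network that flux is a sum of Dirac masses.

\smallskip
Our second result removes the restriction on time when the connectivity is weak.

\begin{theo}\label{theo:unif}
Let $y_*,a_*,M,\alpha>0$. There exist $c_0,C>0$ with the following property. Assume $c+b\le c_0$, and let $(F,N)$ be a solution such that
\begin{equation}\label{eq:H}
F_t\le Me^{-\alpha y},\qquad\forall\,t\ge0 .
\end{equation}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] the initial states of the network are independent with law $F_0$, and $t\ge0$;
\item[(ii)] the initial states are arbitrary, with $\E y^i(0)\le M$ for all $i$, and $t\ge C\log n$.
\end{itemize}
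Then one can couple the network with $n$ independent variables $(\bar v^i(t),\bar y^i(t))$ of law $F_t$ so that, with probability at least $1-C/n$,
\begin{gather*}
\sup_{s\in[t,t+1]}\Big|\Lambda_n(s)-\Lambda_n(t)-\int_t^sN\Big|+\frac1n\sum_{i=1}^n|v^i(t)-\bar v^i(t)|\le C\eps_n,\\
\frac1n\sum_{i=1}^n|y^i(t)-\bar y^i(t)|\le C(\eps_n\ell)^{1/2}.
\end{gather*}
\end{theo}

Condition \eqref{eq:H} is what the ultracontractivity method of Fonte Sanchez and Mischler provides. For $b=c^2$, $\|e^{\alpha y}F_0\|_{L^\infty}<\infty$ and $c$ small enough, their solution satisfies $\|e^{\alpha y}F_t\|_{L^\infty}\le C\|e^{\alpha y}F_0\|_{L^\infty}$ for all $t$, with $C$ independent of $c$ \cite[Theorem~1.1 and Section~5]{FM}. Their steady state satisfies a bound of the same kind \cite[Theorem~1.2 and Section~7]{FM}. Applied to that steady state, case (ii) shows that it describes the finite network at all times $t\ge C\log n$, so that the limits $n\to\infty$ and $t\to\infty$ commute. We do not address long times at strong connectivity, nor networks with frozen random connections.

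\smallskip
The proofs compare the network with independent copies of the limit neuron, in the manner of \cite{Sz}. It is classical that a driven integrate-and-fire neuron preserves order on a circle \cite{KHR,Br}. We use this to bound the effect of a perturbation of the input by that of a shift of the initial voltage, and the averaged effect of such a shift is known exactly, grazing or not. The size of the perturbation is measured after one integration in time. This gains the factor which turns the H\"older dependence of a Brownian motion on its clock into a Lipschitz one. The clock of the network is random, and we handle it by a union bound over $e^{C\sqrt n}$ deterministic clocks.

For Theorem~\ref{theo:unif}, we show that spike counts forget past perturbations exponentially fast. This is a quantitative form of the reliability of spike timing studied in \cite{BG}. It combines the contraction of the voltage at low conductance with a Lyapunov argument of Harris type \cite{HM}, a tool applied to the linear equation in \cite{DKXZ,FM}.

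We write $X\lesssim Y$ when $X\le CY$, where $C$ has the dependence allowed in the theorem being proved. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-C/n$. We may and do assume that $n$ is large.

Section~\ref{sec:circle} contains the deterministic comparison principle, and Section~\ref{sec:limit} relates the limit neuron to the VCk equation. The coupling is built and estimated in Section~\ref{sec:coupling}, and Theorem~\ref{theo:finite} is proved in Section~\ref{sec:finite}. The loss of memory is established in Section~\ref{sec:memory} and used in Section~\ref{sec:unif} to prove Theorem~\ref{theo:unif}.

\section{The voltage dynamics as a circle map}\label{sec:circle}

Set $w:=\log(v_E/(v_E-v_F))$ and $\mu:=y_Le^w$. Let $g$ be the $w$-periodic function equal to $y_L(e^x-1)$ on $[0,w)$. We have $0\le g<y_F$ and, since the jumps of $g$ are downward,
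\begin{equation}\label{eq:onesided}
g(x')-g(x)\le\mu(x'-x),\qquad\forall\,x\le x'.
\end{equation}
For a neuron driven by a locally bounded conductance $y\ge0$, we introduce the \emph{phase}
$$
x(t):=wS(t)-\log(1-v(t)/v_E).
$$
It is continuous across spikes and satisfies
\begin{equation}\label{eq:phase}
\dot x=y-g(x)\quad\text{a.e.}
\end{equation}
We recover $S=\lfloor x/w\rfloor$, and $v$ is a Lipschitz function of $x-wS$. Integrating \eqref{eq:phase} gives
\begin{equation}\label{eq:count}
-w-y_F(t-s)\le w\big(S(t)-S(s)\big)-\int_s^ty\le w .
\end{equation}
We denote by $\varphi_{s,t}$ the map which sends the phase at time $s$ to the phase at time $t$. It is defined on $\R$ and satisfies $\varphi_{s,t}(x+w)=\varphi_{s,t}(x)+w$. Inputs are compared by means of
$$
\|y-y'\|_{[s,t]}:=\sup_{t'\in[s,t]}\Big|\int_s^{t'}e^{\mu(r-s)}(y-y')(r)\,dr\Big| .
$$

\begin{lem}\label{lem:compare}
Let $x,x'$ be absolutely continuous solutions of \eqref{eq:phase} on $[s,t]$ with inputs $y,y'$. If $x'(s)-x(s)>\|y-y'\|_{[s,t]}$, then
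$$
x'(t)-x(t)\ge e^{-\mu(t-s)}\big(x'(s)-x(s)-\|y-y'\|_{[s,t]}\big).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
As long as $z:=x'-x$ is positive, \eqref{eq:onesided} gives $\dot z\ge y'-y-\mu z$. Hence $e^{\mu(r-s)}z(r)\ge z(s)-\|y-y'\|_{[s,t]}>0$, and $z$ cannot vanish.
\end{proof}

We will use three consequences.

\smallskip\noindent
{\bf (C1)} If $x'$ solves \eqref{eq:phase} with input $y'$, if $\varphi$ is the flow of $y$ and if $r>\|y-y'\|_{[s,t]}$, then
$$
\varphi_{s,t}(x'(s)-r)\le x'(t)\le\varphi_{s,t}(x'(s)+r).
$$

\noindent
{\bf (C2)} The map $\varphi_{s,t}$ is increasing and contracts distances at most by the factor $e^{-\mu(t-s)}$. The image of the Lebesgue measure of $\R/w\Z$ thus has a density bounded by $e^{\mu(t-s)}$.

\smallskip\noindent
{\bf (C3)} Call \emph{staircase} a nondecreasing function $\kappa:\R\to\Z$ such that $\kappa(x+w)=\kappa(x)+1$. Staircases are stable under composition with translations and with the maps $\varphi_{s,t}$. A staircase has exactly one jump point modulo $w$, and
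\begin{equation}\label{eq:stair}
\int_0^w\big(\kappa(x+r)-\kappa(x)\big)\,dx=\int_0^r\big(\kappa(x+w)-\kappa(x)\big)\,dx=r,\qquad\forall\,r\ge0 .
\end{equation}
The same identity holds for $\kappa=\varphi_{s,t}/w$.

\section{The limit neuron and the VCk equation}\label{sec:limit}

Given $0\le N\in L^1_{\rm loc}$, we set
$$
A(t):=\int_0^te^{2s}(1+\beta N)\,ds,\qquad B(t):=\int_0^te^s(y_*+cN)\,ds .
$$
By a time change and Skorokhod's reflection formula, the limit conductance can be written
\begin{equation}\label{eq:ybar}
\begin{gathered}
e^t\bar y(t)=\bar y(0)+B(t)+\sigma W(A(t))+\bar L(A(t)),\\
\bar L(u):=\sup_{u'\le u}\big(\bar y(0)+B(A^{-1}(u'))+\sigma W(u')\big)_-,
\end{gathered}
\end{equation}
where $W$ is a standard Brownian motion independent of the initial state. Since $B$ is nondecreasing,
\begin{equation}\label{eq:Losc}
0\le\bar L(u')-\bar L(u)\le\sigma\osc_{[u,u']}W,\qquad\forall\,u\le u' .
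\end{equation}
We denote the phase of the limit neuron by $\bar x$. From now on, $\varphi_{s,t}$ is the flow of the input $\bar y$. If $F_0\le Me^{-\alpha y}$, the density of $(\bar x(0),\bar y(0))$ on $[0,w)\times\R_+$ is bounded by
$$
q(y):=Mv_Ee^{-\alpha y}.
$$

\begin{prop}\label{prop:limit}
Under the assumptions of Theorem~\ref{theo:finite}, there exists a global solution starting from $F_0$. For every such solution, $F_t$ is the law of the associated limit neuron, $\E\bar S=\Lambda$, and $N\lesssim1$ on $[0,T]$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
\step{1. A bound on the flux.} For any given $N$, let $\Phi_\Lambda(t):=\E\bar S(t)$. We have $\bar x(t+h)\le\bar x(t)+\int_t^{t+h}\bar y$. Integrating first in $\bar x(0)$ and using (C2) and \eqref{eq:stair}, we obtain
\begin{equation}\label{eq:flux}
\Phi_\Lambda(t+h)-\Phi_\Lambda(t)\le e^{\mu t}\int_0^\infty q(y)\,\E\Big[\int_t^{t+h}\bar y\ \Big|\ \bar y(0)=y\Big]dy .
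\end{equation}
By \eqref{eq:ybar}, $\E[\bar y(t)\,|\,\bar y(0)=y]\lesssim1+y+\Lambda(t)$ on $[0,T]$. Therefore $\Phi_\Lambda$ is Lipschitz and
\begin{equation}\label{eq:flux2}
0\le\Phi_\Lambda'\le C_T(1+\Lambda)\quad\text{on }[0,T].
\end{equation}

\step{2. Existence.} The functions $\Lambda$ such that $\Lambda(0)=0$ and $0\le\Lambda'\le2C_Te^{2C_Tt}$ form a compact convex subset of $C([0,T])$, which is invariant under $\Lambda\mapsto\Phi_\Lambda$. This map is continuous. Indeed, if $\Lambda$ converges uniformly, so do $A$, $B$ and, almost surely, $\bar y$. By (C1), $\bar S(t)$ then converges unless $\bar x(0)$ is the jump point of the limiting staircase $\lfloor\varphi_{0,t}/w\rfloor$, an event of probability zero. Dominated convergence applies thanks to \eqref{eq:count}.

The Schauder theorem gives a fixed point on $[0,T]$. By \eqref{eq:flux2}, the Gronwall lemma and the Ascoli theorem, we may let $T\to\infty$. At each spike, $\psi(\bar v,\bar y)$ jumps by $-[\psi]$. It\^o's formula thus shows that the law of $(\bar v,\bar y)$ satisfies \eqref{eq:weak}.

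\step{3. Identification.} We use the superposition principle \cite[Theorem~2.5]{Tr}. It states that a narrowly continuous curve of probability measures on $\R^d$ which solves a Fokker-Planck equation, with Borel coefficients integrable against the curve on $[0,T]\times\R^d$, is the family of marginals of a solution to the corresponding martingale problem.

Let $(F,N)$ be any solution. Transport $F_t$ to $(\R/w\Z)\times\R_+$ by the phase variable, and symmetrize it with respect to $y=0$. The even part in $z$ of a function of $C^2_b((\R/w\Z)\times\R)$ is admissible in \eqref{eq:weak}, with $[\psi]=0$. The symmetrized measures therefore solve the Fokker-Planck equation with generator
$$
(|z|-g(x))\,\partial_x+\operatorname{sgn}(z)\,(y_*+cN-|z|)\,\partial_z+a\,\partial^2_{zz}.
$$
Embedding the circle in the plane, we obtain a process $(x,z)$ with these marginals. By Tanaka's formula, $|z|$ is the reflected diffusion \eqref{eq:ybar}, with $W$ independent of the initial state. The lift of $x$ is an absolutely continuous solution of \eqref{eq:phase} with input $|z|$. By (C1), $x(t)=\varphi_{0,t}(x(0))$ whenever $x(0)$ is a continuity point of the monotone map $\varphi_{0,t}$, hence almost surely.

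Thus $F_t$ is the law of the limit neuron. Comparing \eqref{eq:weak} for $\psi=v$ with It\^o's formula gives $\Lambda=\Phi_\Lambda$. The bound on $N$ follows from \eqref{eq:flux2} and the Gronwall lemma.
\end{proof}

Uniqueness will be a consequence of the convergence of the network.

\section{Coupling of the network with the limit neurons}\label{sec:coupling}

In this section we fix a solution and an integer horizon $T\le n$. We assume that $N\le N_*$ on $[0,\infty)$, setting $N=0$ after time $T$ if necessary. The constants may depend on $N_*$, but not otherwise on $T$. The initial states of the limit neurons are independent with law $F_0$, and those of the network are arbitrary. We set
$$
\eta:=1/\lceil\sqrt n\,\rceil,\qquad\Delta:=\delta\ell/\sigma+\eta,
$$
and we call \emph{grid} the set $\eta\Z$. By \eqref{eq:small}, $\Delta\le1/\ell+\eta$. Moreover
\begin{equation}\label{eq:Delta}
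\sigma\Delta\sqrt\ell+\eta\lesssim\eps_n\lesssim1 .
\end{equation}

\subsection{Embedding of the kicks in Brownian motions}
Adding kicks of size zero, we may suppose that neuron $i$ receives its external kicks at the times of a Poisson process $\Pi^i$, whose rate $R$ is as large as we wish. These kicks have mean $y_*/R$ and variance $\sigma^2/R-y_*^2/R^2$. Events do not accumulate, and $\E\Lambda_n(t)<\infty$ if the $y^i(0)$ are integrable. This follows from \eqref{eq:count}, the bound $y^i\le y^i(0)+\delta(\Pi^i+n\Lambda_n)$ and the Gronwall lemma.

We recall Skorokhod's embedding \cite[Chapter~8]{Du}. Any centered law on $[-2\delta,2\delta]$ is the exit law of a Brownian motion from an independent random subinterval of $[-2\delta,2\delta]$ containing $0$, and the mean exit time is its variance.

Let $W^1,\dots,W^n$ be independent Brownian motions, independent of the initial states and of the $\Pi^i$. Each neuron carries a clock $\Theta^i$, initially zero. When neuron $i$ has to receive a kick at time $s$, we run the process
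$$
u\mapsto\sigma e^{-s}\big(W^i(\Theta^i+u)-W^i(\Theta^i)\big)
$$
until it leaves a new Skorokhod interval associated with the centered law of that kick. The kick is its mean plus the exit value, and $\Theta^i$ is increased by the exit time. By the strong Markov property and an induction on the events, this builds the network with the correct law. Since $e^ty^i$ is constant between kicks,
\begin{equation}\label{eq:yi}
e^ty^i(t)=y^i(0)+B^i(t)+\sigma W^i(\Theta^i(t))+L^i(t),\qquad B^i(t):=\int_0^te^s\Big(\frac{y_*}Rd\Pi^i+c\,d\Lambda_n\Big).
\end{equation}
Here $L^i(t)$ is the largest negative part of the sum of the first three terms, taken initially and after each kick received up to time $t$.

The $i$-th limit neuron is defined by \eqref{eq:ybar} with $W=W^i$. The limit neurons are thus independent. We finally set
$$
A_n(t):=\int_0^te^{2s}(ds+\beta\,d\Lambda_n),\qquad B_n(t):=\int_0^te^s(y_*ds+c\,d\Lambda_n).
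$$

\begin{lem}\label{lem:clock}
If $R$ is large enough, then w.h.p., for all $i$ and all $s\le T$,
$$
|B^i-B_n|(s)\lesssim\eta\,e^s,\qquad|\Theta^i-A_n|(s)\lesssim\Delta\,(A_n(s)+e^{2s}).
$$
Moreover, $\E B^i(s)=\E B_n(s)$ and $\E\Theta^i(s)\le\E A_n(s)$ for all $s\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
The sum of the conditional means of the increments of $\Theta^i$ is
$$
\Xi^i(s):=\int_0^se^{2r}\Big[\Big(1-\frac{y_*^2}{R\sigma^2}\Big)\frac{d\Pi^i}R+\beta\,d\Lambda_n\Big].
$$
This gives the statement on expectations. For $R$ large, Doob's inequality yields the bound on $B^i-B_n$, as well as $|\Xi^i-A_n|(s)\lesssim\eta e^{2s}$.

Fix an integer $t\le T$. An increment $\vartheta$ of $\Theta^i$ occurring before $t$ is an exit time from an interval of length at most $4\delta e^t/\sigma$. From any starting point, the mean exit time is at most $\tau:=4\delta^2e^{2t}/\sigma^2$. Conditionally on the past, Kac's moment formula thus gives $\E\vartheta^k\le k!\,\tau^{k-1}\E\vartheta$. Consequently
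$$
\E e^{\theta\vartheta}\le\exp\big((\theta+2\theta^2\tau)\,\E\vartheta\big)\quad\text{if }|\theta|\tau\le1/2,
$$
and $\exp(\theta(\Theta^i-\Xi^i)-2\theta^2\tau\,\Xi^i)$ is a supermartingale along the events. We choose $\theta=\pm\sigma e^{-2t}/(8\delta)$ and apply the maximal inequality. With probability at least $1-2n^{-4}$,
$$
|\Theta^i-\Xi^i|(s)\le\frac\delta\sigma\big(\Xi^i(s)+32\,e^{2t}\ell\big),\qquad\forall\,s\le t .
$$
We conclude by a union bound over $i$ and $t$, using $t=\lceil s\rceil$ for each $s$.
\end{proof}

\subsection{A priori and concentration estimates}
Let $Y_n:=\frac1n\sum_iy^i$.

\begin{lem}\label{lem:apriori}
With high probability, for all $s\le T$,
\begin{equation}\label{eq:apriori}
Y_n(s)\lesssim1+e^{-s}Y_n(0)+(c+\beta)\int_0^se^{-(s-r)}d\Lambda_n(r).
\end{equation}
The same inequality holds between the expectations of both sides, for all $s\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
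The variable $\chi^i_j:=\sup_{u\ge0}(e^{-j}|W^i(u)|-e^{-2j}u)$ satisfies $\PP(\chi^i_j>r)\le2e^{-2r}$. By Bernstein's inequality, $\frac1n\sum_i\chi^i_j\lesssim1$ for all integers $j\le T$, w.h.p. For $s\in[j,j+1]$, \eqref{eq:yi} gives
$$
y^i(s)\le e^{-s}\big(y^i(0)+B^i(s)\big)+2\sigma\big(\chi^i_j+e^{-2j}\Theta^i(s)\big).
$$
It remains to average over $i$ and to use Lemma~\ref{lem:clock}.
\end{proof}

In the same way, $\bar y^i(s)\lesssim1+\bar y^i(0)+\chi^i_j$ on $[j,j+1]$. By \eqref{eq:count}, the variables $\bar S^i(j+1)-\bar S^i(j)$ therefore have uniformly exponential tails. We apply Bernstein's inequality at grid times, and use monotonicity and $N\le N_*$ in between. We find that w.h.p., for all $j<T$ and $s\in[j,j+1]$,
\begin{equation}\label{eq:LLN}
\Big|\frac1n\sum_i\big(\bar S^i(s)-\bar S^i(j)\big)-\big(\Lambda(s)-\Lambda(j)\big)\Big|\lesssim\sqrt{\ell/n}\le\eps_n .
\end{equation}

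We also record a form of the Chernoff bound. Let $\Gamma$ be a finite set and, for each $\gamma\in\Gamma$, let $Z^1(\gamma),\dots,Z^n(\gamma)$ be independent copies of a variable $Z(\gamma)\ge0$. With probability at least $1-1/n$,
\begin{equation}\label{eq:Chernoff}
\frac1n\sum_iZ^i(\gamma)\le\E\big(e^{Z(\gamma)}-1\big)+\frac{\log|\Gamma|+\ell}n,\qquad\forall\,\gamma\in\Gamma .
\end{equation}
This is the Markov inequality for $\exp\sum_iZ^i(\gamma)$, followed by a union bound.

\subsection{Comparison of the conductances}
The mismatch between the network and the equation is measured by
$$
\dd(t):=e^{-t}\Big(\max_i|y^i(0)-\bar y^i(0)|+\sup_{s\le t}\big(|B_n-B|(s)+e^{-s}|A_n-A|(s)\big)\Big).
$$
A \emph{window} is an interval $I=[t_0,t_1]$ with endpoints in the grid, contained in $[j,j+1]$ for some integer $0\le j<T$. Let $m>0$, and let $A'\ge0$ be a function on $I$ such that $|A'-A|\le e^{2j}m$. We define $U:=[A(t_0)-e^{2j}m,A(t_1)+e^{2j}m]\cap\R_+$ and
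\begin{align*}
\zeta_I(A',m)&:=\sigma\sup_{t\in I}\Big|\int_{t_0}^te^{\mu(s-t_0)-s}\big(W(A'(s))-W(A(s))\big)\,ds\Big|+\sigma e^{\mu-j}\min(2m,|I|)\osc_UW,\\
\varpi_I(m)&:=e^{-j}\sup\big\{|W(u)-W(u')|;\ u,u'\in U,\ |u-u'|\le e^{2j}m\big\}.
\end{align*}
We add a superscript $i$ when $W=W^i$. These variables depend only on the increments of $W$ in $U$. We denote by $\|\cdot\|_{\psi_2}$ the sub-Gaussian norm.

\begin{lem}\label{lem:gauss}
If $A'$ is deterministic and $\eta\le m\lesssim1$, then
$$
\|\zeta_I(A',m)\|_{\psi_2}\lesssim\sigma m|I|^{1/2},\qquad\E\,\varpi_I(m)^6\lesssim m^2,\qquad\PP\big(\varpi_I(m)>C\sqrt{m\ell}\,\big)\le n^{-10}.
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The increment between $t$ and $t'$ of the integral in $\zeta_I$ is the Wiener integral of
$$
H(u):=\int_t^{t'}e^{\mu(s-t_0)-s}\big(\one_{u\le A'(s)}-\one_{u\le A(s)}\big)\,ds .
$$
The integrand vanishes unless $|A(s)-u|\le e^{2j}m$, and $\dot A\ge e^{2j}$ on $I$. Hence $|H|\lesssim e^{-j}m$. Also $\int|H|\,du\lesssim e^jm|t-t'|$, so that $\int H^2du\lesssim m^2|t-t'|$. Dudley's bound \cite[Theorem~8.1.6]{Ve} gives the estimate for the first term of $\zeta_I$. The norm of the second term is at most $C\sigma\min(m,|I|)(|I|+m)^{1/2}\lesssim\sigma m|I|^{1/2}$.

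For $\varpi_I$, we cover $U$ by $O(1/m)$ intervals of length $e^{2j}m$ and use the Gaussian tail of the oscillation on each of them.
\end{proof}

The next result is the main estimate on the coupling. It is essential that no logarithm multiplies $d$.

\begin{prop}\label{prop:window}
Let $d_*\ge1$. There is a constant $C$, depending on $d_*$, with the following property. For any window $I$ and any grid value $d\in[\eta,d_*]$, set $m:=C(d+\Delta)$. There is a deterministic set $\AAA(I,d)$ of at most $e^{C\sqrt n}$ functions $A'$, all satisfying $|A'-A|\le e^{2j}m$ on $I$, such that the following holds w.h.p. For every $(I,d)$ with $\dd(t_1)\le d$, there exists $A'\in\AAA(I,d)$ such that, for all $i$,
\begin{align}
\|y^i-\bar y^i\|_I&\le\zeta^i_I(A',m)+C(|I|\,d+\rho^i),\label{eq:window1}\\
\sup_I|y^i-\bar y^i|&\le C\big(d+\rho^i+\sigma\varpi^i_I(m)\big),\label{eq:window2}
\end{align}
where
$$
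\rho^i:=\sigma\Delta\sqrt\ell+\Delta\,\one\big\{\min(y^i(0),\bar y^i(0))\le C\sigma e^j\sqrt\ell\,\big\}.
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We work on the event of Lemma~\ref{lem:clock} and assume $\dd(t_1)\le d$. Subtracting \eqref{eq:ybar} from \eqref{eq:yi}, we get
\begin{equation}\label{eq:decomp}
\begin{aligned}
e^s(y^i-\bar y^i)={}&\big[y^i(0)-\bar y^i(0)+B^i-B\big]+\big[L^i-\bar L^i(\Theta^i)\big]\\
&+\big[\bar L^i(\Theta^i)-\bar L^i(A)\big]+\sigma\big[W^i(\Theta^i)-W^i(A)\big].
\end{aligned}
\end{equation}
The first bracket is $O(e^jd)$ on $I$.

\step{1. Rounding the clock.} By Lemma~\ref{lem:clock} and $A(s)\lesssim e^{2s}$,
\begin{equation}\label{eq:clocks}
|B^i-B|(s)+e^{-s}|\Theta^i-A|(s)\lesssim e^j(d+\Delta),\qquad\forall\,s\le t_1,
\end{equation}
and $|\Theta^i-A_n|\le C'\Delta e^{2j}$ on $I$, for some constant $C'$. Let $s^+$ be the first grid point which is at least $s$. We define $A^\flat(s)$ as the smallest multiple of $\eta e^{2j}$ which is at least $A_n(s^+)+C'\Delta e^{2j}$. If $C$ is large enough, we have on $I$
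$$
\Theta^i(s^+)\le A^\flat(s),\qquad|A^\flat-A|\le e^{2j}m,\qquad|\Theta^i-A|\le e^{2j}m .
$$
The function $A^\flat$ is determined by a nondecreasing sequence of at most $1+1/\eta$ terms, in a set of $O(1/\eta)$ elements. There are at most $e^{C\sqrt n}$ such functions, and we let $\AAA(I,d)$ be the set of those within $e^{2j}m$ of $A$. We will prove \eqref{eq:window1} with $A'=A^\flat$.

We also restrict to the event, of high probability, on which $|W^i(u)|\lesssim e^j\sqrt\ell$ for all $i,j$ and all $u\le A(j+1)+e^{2j}m$.

\step{2. The reflection terms.} We claim that
\begin{equation}\label{eq:refl}
|L^i(s)-\bar L^i(\Theta^i(s))|\lesssim e^j(d+\Delta),\qquad\forall\,s\in I.
\end{equation}
Since $\dot B\lesssim e^s$ and $\dot A\ge e^{2s}$, we have for all $u,s'\ge0$
$$
|B(A^{-1}(u))-B(s')|\lesssim e^{-s'}|u-A(s')|.
$$
Consider a kick received at a time $s'\le s$, after which $(B^i,\Theta^i)$ takes the value $(B',\Theta')$. Let $u$ be a point of the clock interval used by this kick. By monotonicity, \eqref{eq:clocks} also holds for the values intermediate between $s'^-$ and $s'$. Hence $|B'-B(A^{-1}(u))|\lesssim e^j(d+\Delta)$. By construction, $\sigma|W^i(u)-W^i(\Theta')|\le4\delta e^{s'}\lesssim e^j\Delta$. These clock intervals cover $(0,\Theta^i(s)]$, so \eqref{eq:refl} follows by comparing the two suprema term by term.

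If the indicator in $\rho^i$ vanishes, both terms in \eqref{eq:refl} are zero, by the bound on $W^i$. The second bracket in \eqref{eq:decomp} is thus $O(e^j(d+\rho^i))$ in all cases. Together with \eqref{eq:Losc}, this already proves \eqref{eq:window2}.

The third bracket is bounded by the mass that $d\bar L^i$ gives to $\{u;\ |u-A(s)|\le e^{2j}m\}$. A given $u$ lies in this set for a set of times $s\in I$ of measure at most $\min(2m,|I|)$. By the Fubini theorem and \eqref{eq:Losc}, the contribution of the third bracket to $\|y^i-\bar y^i\|_I$ is at most the second term of $\zeta^i_I$.

\step{3. The Brownian term.} Replacing $\Theta^i$ by $A^\flat$ in the last bracket produces the first term of $\zeta^i_I(A^\flat,m)$. It remains to show that w.h.p.
\begin{equation}\label{eq:resid}
X(t):=\int_{t_0}^te^{\mu(s-t_0)-s}\big(W^i(A^\flat(s))-W^i(\Theta^i(s))\big)\,ds=O(\Delta\sqrt\ell),\qquad\forall\,t\in I .
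\end{equation}

Fix $i$. Consider the filtration of $W^i$, enlarged at the origin by all the other sources of randomness. In this filtration $W^i$ is a Brownian motion, $\Theta^i(s)$ is a stopping time, and the history of the network up to time $s$ is known at that stopping time. Hence $\Theta^\sharp(s):=\max(\Theta^i(s^+),A^\flat(s))$ is also a stopping time, and
$$
H_t(u):=\int_{t_0}^te^{\mu(s-t_0)-s}\,\one_{\Theta^i(s)<u\le\Theta^\sharp(s)}\,ds
$$
is bounded and predictable. On the event we are working on, $\Theta^\sharp=A^\flat\lesssim e^{2j}$. The stochastic Fubini theorem thus gives $X(t)=\int_0^{Ce^{2j}}H_t\,dW^i$ on that event.

If $s_1<s_2$ both satisfy $\Theta^i(s)<u\le A^\flat(s)$, then $A_n(s_2)-A_n(s_1^+)\lesssim\Delta e^{2j}$. Since $dA_n\ge e^{2j}ds$, this forces $s_2-s_1\lesssim\Delta$. Therefore $|H_t|\lesssim e^{-j}\Delta$ and $\int H_t^2du\lesssim\Delta^2$ on our event. By the exponential martingale inequality, the probability that this event occurs and that $|X(t)|>C\Delta\sqrt\ell$ is at most $n^{-10}$.

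We take a union bound over $i$, $I$ and $t\in n^{-1}\Z$. Since $|\dot X|\lesssim\sqrt\ell$, we obtain \eqref{eq:resid}, and thus \eqref{eq:window1}.
\end{proof}

\section{Convergence on bounded time intervals}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
We may assume that $T$ is an integer. We take any solution, to which Proposition~\ref{prop:limit} applies, and we use the coupling of Section~\ref{sec:coupling} with equal initial states. Let $D(t):=\sup_{[0,t]}|\Lambda_n-\Lambda|$, with $D(t):=0$ for $t<0$.

\step{1. A rough bound.} With high probability $Y_n(0)\lesssim1$. By \eqref{eq:count}, $\Lambda_n(t)\le1+w^{-1}\int_0^tY_n$. Lemma~\ref{lem:apriori} and the Gronwall lemma then give $\Lambda_n(T)\lesssim1$ w.h.p. An integration by parts shows that
$$
\dd(t)\lesssim D(t)\lesssim1,\qquad\forall\,t\le T,
$$
and this fixes the integer $d_*$ in Proposition~\ref{prop:window}.

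\step{2. The discrepancy of the phases.} Let $t\le T$ be either a grid time or the time in the statement, and let $h\in(0,1]$ be a grid value. We cut $[0,t^+]$ at the integers and at $t^+-h$, which gives at most $T+1$ windows $I$. For each of them, let $d_I$ be the smallest positive grid value which is at least $\dd(\max I)$. Let $m_I$ and $A'_I$ be given by Proposition~\ref{prop:window}. Then, w.h.p.,
$$
\|y^i-\bar y^i\|_{[0,t]}<r^i:=\eta+e^{\mu T}\sum_I\big(\zeta^i_I(A'_I,m_I)+C(|I|\,d_I+\rho^i)\big),
$$
where we take $j=T$ in the definition of $\rho^i$. Let $\kappa^i:=\lfloor\varphi^i_{0,t}/w\rfloor+\varphi^i_{0,t}/w$. By (C1),
$$
|S^i(t)-\bar S^i(t)|+\frac{|x^i(t)-\bar x^i(t)|}w\le Z^i:=\kappa^i(\bar x^i(0)+r^i)-\kappa^i(\bar x^i(0)-r^i).
$$

The parameter $\gamma:=(t,h,(d_I,A'_I)_I)$ is random, but it takes at most $e^{C\sqrt n}$ values. For a deterministic $\gamma$, the variables $Z^i(\gamma)$ are independent and identically distributed, and $r^i,\kappa^i$ depend only on $(\bar y^i(0),W^i)$. We have $Z\le2+4r/w$. By \eqref{eq:stair}, the integral of $Z$ over $\bar x(0)\in[0,w)$ is $4r$. Therefore
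$$
\E(e^Z-1)\le\E(Ze^Z)\lesssim\int_0^\infty q(y)\,\E\big[r\,e^{4r/w}\,\big|\,\bar y(0)=y\big]\,dy\lesssim\eps_n+\sum_I|I|^{1/2}d_I .
$$
In the last inequality we have used Lemma~\ref{lem:gauss}, \eqref{eq:Delta} and
$$
\int_0^\infty q(y)\,\Delta\,\one\{y\le C\sigma e^T\sqrt\ell\}\,dy\lesssim\sigma\Delta\sqrt\ell .
$$
This is where the uniformity in $\sigma$ comes from.

At most two windows lie in $[t^+-h,t^+]$. Applying \eqref{eq:Chernoff}, we conclude that w.h.p., for all these $t$ and $h$,
\begin{equation}\label{eq:Volterra}
\frac1n\sum_i\Big(|S^i-\bar S^i|+|v^i-\bar v^i|\Big)(t)\lesssim\eps_n+h^{1/2}D(t^+)+D(t^+-h),
\end{equation}
with a constant independent of $h$.

\step{3. Closing the estimate.} We combine \eqref{eq:Volterra} and \eqref{eq:LLN} at grid times. Between grid times, we use that $\Lambda_n$ is nondecreasing and $\Lambda$ is Lipschitz. For any grid time $t\le T$, we get
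$$
D(t)\le C''\big(\eps_n+h^{1/2}D(t)+D(t-h)\big).
$$
We choose $h\simeq1$ such that $C''h^{1/2}\le1/2$. After a bounded number of iterations, $D(T)\lesssim\eps_n$. Inserting this in \eqref{eq:Volterra} proves \eqref{eq:main1}.

\step{4. The conductances.} We now apply \eqref{eq:window2} with $d\lesssim\eps_n$. By \eqref{eq:Chernoff}, the proportion of indices for which the indicator in $\rho^i$ is nonzero is $O(\sigma\sqrt\ell+\ell/n)$ w.h.p. Hence $\frac1n\sum_i\rho^i\lesssim\eps_n$. By Lemma~\ref{lem:gauss}, w.h.p. and for all $i$,
$$
\sigma\varpi^i_I(m)\lesssim\big(\sigma^2(\eps_n+\Delta)\ell\big)^{1/2}\lesssim(\sigma\eps_n\ell)^{1/2}.
$$
This proves \eqref{eq:main2}.

\step{5. Uniqueness.} The networks (E1) exist for any value of the parameters, they satisfy \eqref{eq:small} for $n$ large, and their law does not depend on the choice of a solution. By \eqref{eq:main1}, $\Lambda_n$ converges in probability to $\Lambda$ for every solution. Thus $N$ is unique, and so is $F$ by Proposition~\ref{prop:limit}.
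\end{proof}

\section{Loss of memory of the limit neuron}\label{sec:memory}

From now on, $y_*$ and $\sigma$ are fixed, $c+b\le1$, and \eqref{eq:H} holds. The constants do not depend on $c$, $b$ or on time. At any time, the density of $(\bar x\bmod w,\bar y)$ is bounded by $q$. Applying \eqref{eq:flux} with an arbitrary origin of time and letting $h\to0$, we find that $N\le N_*:=\int yq(y)\,dy$.

For an integer $j\ge0$, let $\GG_j$ be the $\sigma$-field generated by $\bar y(j)$ and by the increments of $W$ after $A(j)$. These $\sigma$-fields decrease with $j$. Given $\bar y(j)$, the field $\GG_j$ is independent of the past of the neuron. An \emph{observable at time $k$} is a functional of the phase of the form
$$
o(x)=\Big\lfloor\frac{x(t)-\theta}w\Big\rfloor,\qquad t\in[k,k+1],\quad\theta\in[0,w).
$$
The number of spikes in a subinterval of $[k,k+1]$ is a difference of two observables, and so is $\one\{x(t)\bmod w<\theta\}$.

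\begin{prop}\label{prop:memory}
There exist $r_*>0$ and $\lambda\in(0,1/2]$ with the following property. Let $0\le k_0\le k$ be integers and let $o,o'$ be observables at time $k$. For each integer $l\in[k_0,k]$, let $r_l>0$ be a function of the increments of $W$ after $A((l-1)_+)$. There is an event $\BB$, determined by the limit neuron and $W$, such that
\begin{equation}\label{eq:PB}
\PP(\BB)\lesssim\sum_{l=k_0}^ke^{-\lambda(k-l)}\|r_l\|_{L^2}+e^{-\lambda(k-k_0)}
\end{equation}
and outside which the following holds. If a neuron with phase $x$ and input $y$ satisfies, for all $l\in[k_0,k]$,
\begin{equation}\label{eq:adm}
\|y-\bar y\|_{[l,l+1]}<r_l\qquad\text{and}\qquad\Big(r_l\le r_*\ \Longrightarrow\ \sup_{[l,l+1]}|y-\bar y|\le r_*\Big),
\end{equation}
then $o(x)-o'(x)=o(\bar x)-o'(\bar x)$. If one only considers neurons with $x(k_0)=\bar x(k_0)$, the last term in \eqref{eq:PB} can be dropped.
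\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
\step{1. Five contracting inputs.} For $\iota=1,\dots,5$, let $y_\iota:=\iota y_F/6$, and let $x_\iota\in(0,w)$ be the solution of $g(x_\iota)=y_\iota$. Let $5\varrho$ be the smallest distance between two of the points $0,x_1,\dots,x_5,w$. We choose $r_*,\tau\in(0,1)$ and an integer $s_*\ge3$ such that
$$
r_*\le\varrho,\qquad2r_*<y_F/6,\qquad2r_*/y_L+y_F\tau+we^{-y_L(s_*-2)}\le\varrho .
$$
Let $p_\iota$ be the continuous function on $[1,s_*]$ which equals $y_\iota$ on $[1,s_*-\tau]$, is affine on $[s_*-\tau,s_*]$, and ends at $y_F/2$.

An input which stays within $2r_*$ of $p_\iota$ takes its values in $(0,y_F)$, so it produces no spike. Since $g'\ge y_L$ on $(0,w)$, and since $|\dot x|\le y_F$ on the last interval, such an input drives \emph{every} phase into $[x_\iota-\varrho,x_\iota+\varrho]+w\Z$ at time $s_*$.

\step{2. A minorization.} We call \emph{blocks} the intervals $[j-s_*,j]\subset[k_0,k]$ with $j\in k-s_*\Z$. We say that a block is \emph{of type $\iota$} if $|\bar y(j-s_*+s)-p_\iota(s)|\le r_*$ for all $s\in[1,s_*]$. By \eqref{eq:ybar},
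\begin{equation}\label{eq:Lyap}
\E[\bar y(j)\,|\,\bar y(j-s_*)=y]\le y/2+C_0 .
\end{equation}
Let $\mathfrak m$ be the uniform law on the interval of center $y_F/2$ and radius $r_*/2$. We claim that there is $p_0>0$ such that, for all blocks, all $\iota$ and all $y\le4C_0$,
\begin{equation}\label{eq:minor}
\PP\big(\text{type }\iota,\ \bar y(j)\in dz\ \big|\ \bar y(j-s_*)=y\big)\ge p_0\,\mathfrak m(dz).
\end{equation}

Shift the block to $[0,s_*]$. Without reflection, the conductance would be the Gaussian process $e^{-s}(y+B(s)+\sigma W(A(s)))$, where $\dot A,\dot B$ are bounded and $\dot A\ge1$. Consider a curve with the same starting point and a bounded Lipschitz norm. By the Cameron-Martin formula, this process stays in a tube of given radius around the curve with a probability bounded below. The same holds conditionally on its final value, if the curve ends at that value.

On $[0,1]$ we use the segment from $y$ to $y_\iota$ and the radius $r_*/4$. The reflection changes $\bar y(1)$ by at most that radius, so that $|\bar y(1)-y_\iota|\le r_*/2$. On $[1,s_*]$ we use the radius $r_*/2$ and the curve $p_\iota$, corrected by an affine function so that it joins $\bar y(1)$ to $z$. This tube lies in $\{y>0\}$, so there is no reflection. The Gaussian density of the final value is bounded below on the support of $\mathfrak m$. This proves \eqref{eq:minor}.

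\step{3. Backward staircases.} For $o$ associated with $(t,\theta)$, we define by a backward induction
$$
\kappa^\pm_k(x):=\Big\lfloor\frac{\varphi_{k,t}(x)-\theta}w\Big\rfloor,\qquad\kappa^\pm_l(x):=\kappa^\pm_{l+1}\big(\varphi_{l,l+1}(x)\pm r_{l+1}\big),
$$
and we do the same for $o'$. At each level $l$ this gives four staircases, which are $\GG_l$-measurable. By (C1) and an induction, any neuron satisfying \eqref{eq:adm} obeys
\begin{equation}\label{eq:sandwich}
\kappa^-_l(x(l)-r_l)\le o(x)\le\kappa^+_l(x(l)+r_l).
\end{equation}
We say that $l$ is \emph{pivotal} if $\kappa^\pm_l(\bar x(l)\pm r_l)\ne\kappa^\pm_l(\bar x(l))$ for one of the four staircases. We have $\kappa^\pm_l(\bar x(l))=\kappa^\pm_{l+1}(\bar x(l+1)\pm r_{l+1})$ and $\kappa^\pm_k(\bar x(k))=o(\bar x)$. Hence, if no $l\in[j,k]$ is pivotal,
\begin{equation}\label{eq:nopivot}
\kappa^\pm_j(\bar x(j)\pm r_j)=o(\bar x),
\end{equation}
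and similarly for $o'$.

\step{4. Good blocks.} The five arcs $[x_\iota-2\varrho,x_\iota+2\varrho]$ of $\R/w\Z$ are disjoint. At least one of them contains none of the jump points of the four staircases at level $j$. Let $\iota_j$ be the first such index, which is $\GG_j$-measurable. We call the block $[j-s_*,j]$ \emph{good} if it is of type $\iota_j$.

Let $u_\nu(y)$ be the probability that none of the last $\nu$ blocks is good, given $\bar y(k-\nu s_*)=y$. Let $P$ be the transition kernel of $\bar y$ across the preceding block. We sum over the values of $\iota_j$, with $j=k-\nu s_*$, and use the Markov property at time $j$ together with \eqref{eq:minor}. This gives
$$
u_{\nu+1}\le\widetilde Pu_\nu,\qquad\widetilde P(y,dz):=P(y,dz)-p_0\one_{y\le4C_0}\,\mathfrak m(dz)\ge0 .
$$
Set $V(y):=1+p_0y/(2C_0)$. From \eqref{eq:Lyap},
$$
\widetilde PV(y)\le1-\frac{p_0}2+\frac{p_0y}{4C_0}\ \text{ if }y\le4C_0,\qquad\widetilde PV(y)\le1+\frac{3p_0y}{8C_0}\ \text{ if }y>4C_0 .
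$$
Thus $\widetilde PV\le\vartheta V$ for some constant $\vartheta<1$, and $u_\nu\le\vartheta^\nu V$.

Let $E_l$ be the event that no block contained in $[l+1,k]$ is good, and let $l^-:=(l-1)_+$. The event $E_l$ belongs to $\GG_{l^-}$ and, for some $\lambda\in(0,1/2]$,
\begin{equation}\label{eq:El}
\PP(E_l\,|\,\bar y(l^-)=y)\lesssim(1+y)\,e^{-2\lambda(k-l)}.
\end{equation}

\step{5. The exceptional event.} We define
$$
\BB:=\{\text{no block is good}\}\cup\bigcup_{l=k_0}^k\Big(E_l\cap\{l\text{ is pivotal or }r_l>r_*\}\Big).
$$
Outside $\BB$, let $[j-s_*,j]$ be the last good block. The event $E_l$ occurs for all $l\ge j-s_*$. None of these $l$ is therefore pivotal, and all of them satisfy $r_l\le r_*$. By \eqref{eq:adm} and Step~1, both $x(j)$ and $\bar x(j)$ lie within $\varrho$ of $x_{\iota_j}+w\Z$. Since $r_j\le\varrho$, the choice of $\iota_j$ provides an integer $z$ such that
$$
\kappa^\pm_j(x(j)\pm r_j)=\kappa^\pm_j(\bar x(j)\pm r_j)+z
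$$
for the four staircases. By \eqref{eq:sandwich} and \eqref{eq:nopivot}, $o(x)=o(\bar x)+z$ and $o'(x)=o'(\bar x)+z$, as required.

If $x(k_0)=\bar x(k_0)$, the first event can be removed from $\BB$. Indeed, when no block is good, all the $E_l$ occur, so that no $l$ is pivotal. We then use \eqref{eq:sandwich} and \eqref{eq:nopivot} at level $k_0$.

\step{6. Its probability.} The staircases at level $l$, the variable $r_l$, the event $E_l$ and the map $\varphi_{l^-,l}$ are all $\GG_{l^-}$-measurable. The pair $(\bar x(l^-)\bmod w,\bar y(l^-))$ is independent of the later increments of $W$, and its density is bounded by $q$. We integrate first in $\bar x(l^-)$, using (C2) and \eqref{eq:stair}, and obtain
$$
\PP\big(E_l\cap\{l\text{ is pivotal or }r_l>r_*\}\big)\lesssim\int_0^\infty q(y)\,\E[r_l\one_{E_l}\,|\,\bar y(l^-)=y]\,dy .
$$
By the Cauchy-Schwarz inequality and \eqref{eq:El}, this is $O(e^{-\lambda(k-l)}\|r_l\|_{L^2})$. Finally, by \eqref{eq:El} again, the probability that no block is good is $O(e^{-\lambda(k-k_0)})$.
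\end{proof}

\section{Uniform in time convergence}\label{sec:unif}

We will use twice the following elementary fact. Given $\lambda>0$, there is $\theta_0>0$ such that, for nonnegative numbers $u_j,a',a''$,
\begin{equation}\label{eq:renewal}
u_j\le a'+a''e^{-\lambda j}+\theta_0\sum_{l=0}^je^{-\lambda(j-l)}u_l\quad\forall\,j\le j_1\quad\Longrightarrow\quad u_j\le2(a'+a''e^{-\lambda j/2})\quad\forall\,j\le j_1 .
\end{equation}
It is proved by bounding the maximum of $u_j/(a'+a''e^{-\lambda j/2})$.

\begin{proof}[Proof of Theorem~\ref{theo:unif}]
\step{1. Reduction to a logarithmic horizon.} Let $G_j:=\Lambda_n(j+1)-\Lambda_n(j)$. By \eqref{eq:count} and Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:Gj}
G_j\lesssim1+e^{-j}Y_n(0)+(c+\beta)\sum_{l\le j}e^{-(j-l)}G_l .
\end{equation}
This holds in expectation for all $j$, and w.h.p. for all $j<T$. If $c_0$ is small, \eqref{eq:renewal} gives $\sup_j\E G_j\lesssim1$, and then $\sup_t\E Y_n(t)\lesssim1$. At any given time, we thus have $\max_iy^i\le n^2$ w.h.p.

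Let $T:=\lceil C_1\ell\rceil$, where $C_1$ will be chosen in Step~4. The network is a Markov process, and the assumptions on $(F,N)$ are invariant under time shifts. Restarting at time $t-T+2$ when $t\ge T-2$, we are reduced to the two following situations.
\begin{itemize}
\item[(a)] The network and the limit neurons have the same initial states, and $t\le T-2$. We then set $k_0:=0$ and $\omega:=0$.
\item[(b)] The initial state of the network is deterministic with $\max_iy^i(0)\le n^2$, and $t=T-2$. We then set $k_0:=\lceil4\ell\rceil$ and $\omega:=1$.
\end{itemize}
In both cases we use the coupling of Section~\ref{sec:coupling}.

\step{2. The mismatch is small.} We define
$$
D_j:=\sup_{s\in[j,j+1]}\big|(\Lambda_n-\Lambda)(s)-(\Lambda_n-\Lambda)(j)\big|\le G_j+N_* .
$$
By \eqref{eq:Gj} and \eqref{eq:renewal}, $G_j\lesssim1+\omega n^2e^{-j/2}$ w.h.p. Hence $\sum_{j\le l}e^{-(l-j)}D_j\lesssim1$ for $k_0\le l<T$.

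Let $d_l$ be the smallest positive grid value which is at least $\dd(l+1)$. We integrate by parts on each unit interval in the definitions of $A_n-A$ and $B_n-B$. Since $\max_i\bar y^i(0)\le n^2$ w.h.p., we get for $k_0\le l<T$
\begin{equation}\label{eq:dl}
d_l\lesssim\eta+(c+\beta)\sum_{j\le l}e^{-(l-j)}D_j\lesssim\eta+\omega e^{-(l-k_0)}+(c+\beta)\sum_{j=k_0}^le^{-(l-j)}D_j .
\end{equation}
The first bound shows that $d_l\lesssim\eta+c+\beta$. If $c_0$ is small and $n$ is large, Proposition~\ref{prop:window} thus applies to $I=[l,l+1]$ with $d_*=1$, and $m_l:=C(d_l+\Delta)\le1/3$. The corresponding interval $U$ is then contained in $[A((l-1)_+),\infty)$.

\step{3. A renewal inequality.} Since $\sigma$ is now fixed, $\Delta+\rho^i\lesssim\eps_n$. Let $A'_l$ be given by Proposition~\ref{prop:window}. For a large constant $C$, we set
$$
r^i_l:=\zeta^i_{[l,l+1]}(A'_l,m_l)+C(d_l+\eps_n)+2r_*\one\big\{C\big(d_l+\eps_n+\varpi^i_{[l,l+1]}(m_l)\big)>r_*\big\}.
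$$
By \eqref{eq:window1} and \eqref{eq:window2}, w.h.p. every neuron of the network satisfies \eqref{eq:adm} with respect to its limit neuron.

Let us now freeze $(d_l,A'_l)_l$ at deterministic values. The $r^i_l$ then have the measurability required in Proposition~\ref{prop:memory}, and Lemma~\ref{lem:gauss} gives
$$
\|r^i_l\|_{L^2}+\E\big(e^{r^i_l}-1\big)\lesssim d_l+\eps_n .
$$
Indeed, either $C(d_l+\eps_n)>r_*/2$, or the event in the indicator has probability $O(m_l^2)$.

For $k_0\le k<T$, we consider the following pairs of observables, written in terms of their parameters:
\begin{itemize}
\item $(s,0)$ and $(k,0)$, for any grid time $s\in[k,k+1]$;
\item if $k=\lfloor t\rfloor$, also $(t,0)$ and $(t,\theta)$, for any $\theta\in w\eta\Z\cap[0,w)$.
\end{itemize}
Let $\BB^i$ be the corresponding exceptional event for the $i$-th limit neuron. The number of choices for $k$, for the pair and for $(d_l,A'_l)_l$ is at most $e^{CT\sqrt n}$, and $T/\sqrt n\le\eps_n$ for $n$ large. By \eqref{eq:Chernoff} and \eqref{eq:PB}, w.h.p. and for all these choices,
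\begin{equation}\label{eq:Ek}
\frac1n\sum_i\big(\one_{\BB^i}+r^i_k\big)\lesssim\EE_k:=\eps_n+\omega e^{-\lambda(k-k_0)}+\sum_{l=k_0}^ke^{-\lambda(k-l)}d_l .
\end{equation}
In particular, this holds for the random values of $(d_l,A'_l)_l$ produced by the network.

Outside $\BB^i$, neuron $i$ and its limit neuron fire the same number of spikes in $(k,s]$. In any case, by \eqref{eq:count} and an integration by parts, these two numbers differ by $O(1+r^i_k)$. Their difference is thus $O(\one_{\BB^i}+r^i_k)$. We average over $i$, use \eqref{eq:LLN}, and pass from grid times to all times by monotonicity. We get $D_k\lesssim\EE_k$. Inserting \eqref{eq:dl} and recalling that $\lambda\le1/2$, we obtain
$$
D_k\lesssim\EE_k\lesssim\eps_n+\omega e^{-\lambda(k-k_0)}+(c+\beta)\sum_{j=k_0}^ke^{-\lambda(k-j)}D_j .
$$

\step{4. Conclusion.} If $c_0$ is small enough, \eqref{eq:renewal} gives
$$
D_k+d_k\lesssim\EE_k\lesssim\eps_n+\omega e^{-\lambda(k-k_0)/2},\qquad k_0\le k<T .
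$$
We take $C_1:=5+1/\lambda$, so that the right hand side is $O(\eps_n)$ for $k=\lfloor t\rfloor$ and $k=\lfloor t\rfloor+1$. This proves the estimate on $\Lambda_n$.

Next, $|(x^i(t)\bmod w)-(\bar x^i(t)\bmod w)|$ is at most $w\eta$ times one plus the number of $\theta\in w\eta\Z\cap[0,w)$ for which
$$
\one\{x^i(t)\bmod w<\theta\}\ne\one\{\bar x^i(t)\bmod w<\theta\}.
$$
For each $\theta$, this happens for a proportion $O(\eps_n)$ of the indices, by \eqref{eq:Ek}. The estimate on the voltages follows. The estimate on the conductances follows from \eqref{eq:window2} and Lemma~\ref{lem:gauss}, since $m_k\lesssim\eps_n$.
\end{proof}

\end{document}
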